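\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{chunk}[theorem]{}
\newenvironment{bfchunk}[1]{\begin{chunk}\textbf{#1}}{\end{chunk}}
\numberwithin{equation}{theorem}

\newcommand{\sfk}{\mathsf k}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bz}{\mathbf z}
\newcommand{\ol}{\overline}
\newcommand{\Cell}{\operatorname{Cell}}

\begin{document}

\title[Cellular resolutions of powers]{Recursively Enumerable Sets \& Cellular Resolutions of Powers of Monomial Ideals}
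\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a monomial ideal with a minimal cellular resolution. We determine all possibilities for the set of exponents $r$ such that the minimal free resolution of $I^r$ is supported on a CW complex: they are exactly the recursively enumerable sets containing $1$. Each such set is realized, over all fields at once, by an ideal of projective dimension one that is resolved by a path. Thus the existence of a minimal cellular resolution need not stabilize for large powers, and it can be undecidable for the powers of a single ideal.
\end{abstract}
\maketitle

\section{Introduction}

A cell complex whose cells are labeled by monomials can encode an entire free resolution of a monomial ideal. This idea was developed by Bayer and Sturmfels \cite{BS} for regular cell complexes and by Batzies and Welker \cite{BW} for arbitrary CW complexes. Many minimal free resolutions arise in this way, although Velasco \cite{V} showed that not all of them do.

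The powers of an ideal are known to become orderly as the exponent grows. For large $r$, the depth of $I^r$ is constant \cite{Bro}, its Betti numbers are polynomials in $r$ \cite{K1}, and its regularity is linear in $r$ \cite{CHT,K2}. The early powers can be erratic: H\`a, Nguyen, Trung and Trung \cite{HNTT} showed that convergence is the only restriction on depth functions. One may still hope for a uniform geometric description of the resolutions of all powers, or of all large powers. Such descriptions have been found for particular ideals; see Engstr\"om and Nor\'en \cite{EN} and Jakobsson \cite{J}. Cooper, El Khoury, Faridi, Mayes-Tang, Morey, \c{S}ega and Spiroff posed the general problem, which we paraphrase.

\begin{question}[{\cite[Question 1.1]{C1}}]\label{q:main}
Suppose that a cell complex $\Gamma$ minimally resolves a monomial ideal $I$. Does $\Gamma$ give rise to cell complexes that minimally resolve all the powers $I^r$?
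\end{question}

They proved that it does when $I$ is square-free and $\Gamma$ is a tree; see also \cite{C2}. By Faridi and Hersey \cite{FH}, the ideals resolved by trees are those of projective dimension at most one.

In this paper we determine exactly how much of this survives for arbitrary monomial ideals. Write $\Cell(I)$ for the set of integers $r\ge1$ such that some CW complex supports a minimal free resolution of $I^r$. Our main result, Theorem~\ref{t:main}, says that \emph{a set $S$ of positive integers containing $1$ has the form $\Cell(I)$ if and only if it is recursively enumerable}. Moreover, $I$ can be chosen independently of the field, and so that it is minimally resolved by a path.

In particular, Question~\ref{q:main} has a negative answer already for paths, even if all CW complexes are allowed and finitely many powers are ignored. There is an ideal whose $r$th power has a minimal cellular resolution exactly when $r$ is $1$ or a prime. There is another for which no algorithm tells which powers have one. We also find the exact degree of unsolvability of deciding whether all powers, or all large powers, of a given ideal have minimal cellular resolutions (Corollary~\ref{c:complete}).

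The proof uses the freedom in attaching the $2$-cells of a cellular resolution. Section~\ref{s:count} builds a labeled chain of complexes containing loops $t_0,\dots,t_n$. Any minimal cellular resolution has one $2$-cell for each loop, and this cell imposes an equation on $t_s$ over a fixed group. The required $3$-cells can be attached only if these equations imply
\[
t_0=1,\qquad t_{s+1}=t_s\tau,\qquad \gamma(t_n)=1,
\]
where $\tau$ is an element of infinite order and $\gamma$ is a word of our choice. A theorem of Gerstenhaber and Rothaus \cite{GR} keeps the group from collapsing, so a resolution can exist only if $\gamma(\tau^n)=1$ (Proposition~\ref{p:obstruction}). By Higman's embedding theorem \cite{Hi}, this equation can express any recursively enumerable condition on $n$. Section~\ref{s:powers} constructs an ideal $I$, resolved by a path, such that the chain of length $3r-2$ appears in the resolution of $I^r$, and shows that $I^r$ has no other obstruction.

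Our labeling is a periodic version of the nearly Scarf labeling of Peeva and Velasco \cite{PV}. The idea of combining such labels with homotopy theory to exclude CW resolutions is due to Velasco \cite{V}.

\section{Setup}\label{s:setup}

This section fixes terminology, proves the easy half of the main theorem, and gives two tools for building minimal cellular resolutions. Throughout, $R$ is a polynomial ring over a field $\sfk$. The \textbf{part} of a monomial in a set of variables is obtained by setting all other variables equal to $1$. A space is \textbf{acyclic} if it has the integral homology of a point, and \textbf{$\sfk$-acyclic} if this holds with coefficients in $\sfk$.

\begin{bfchunk}{Cellular resolutions.}\label{ss:cellular}
A \textbf{labeled complex} is a finite CW complex $X$ with a monomial $m_e$ on each cell $e$, such that for every monomial $m$ the cells with $m_e\mid m$ form a subcomplex $X_{\le m}$. Homogenizing its cellular chain complex gives a complex of free $R$-modules with differential
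\[
\partial e=\sum_{e'}[e:e']\,\frac{m_e}{m_{e'}}\,e'.
\]
Let $J$ be the ideal generated by the labels of the vertices. We use the following standard facts; see \cite{BS,BW}.
\begin{enumerate}
\item The homogenized complex resolves $J$ if and only if each nonempty $X_{\le m}$ is $\sfk$-acyclic.
\item Such a resolution is minimal if and only if $[e:e']=0$ in $\sfk$ whenever $m_e=m_{e'}$. Equivalently, $X$ has exactly $\beta_{p,m}(J)$ cells of dimension $p$ and label $m$, for all $p$ and $m$. In this case we call $X$ a \textbf{minimal cellular resolution} of $J$.
\item If $X$ is a minimal cellular resolution of $J$, then $X_{\le m}$ is one of the ideal $J_{\le m}$ generated by the monomials of $J$ that divide $m$.
\end{enumerate}
In a minimal resolution, the degree of a syzygy is the least common multiple of the degrees of the basis elements it involves. So in a minimal cellular resolution each label is automatically the least common multiple of the labels of the vertices below it.
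\end{bfchunk}

\begin{proposition}\label{p:re}
Fix $\sfk$. The set $\Cell(I)$ is recursively enumerable, uniformly in $I$.
\end{proposition}

\begin{proof}
Call a \emph{model} a simplicial complex built in finitely many steps. Each step has a dimension $p$ and a label $m$, and the dimensions do not decrease. A step with $p=0$ adds a vertex. A step with $p>0$ adds the simplicial mapping cone of a simplicial map from an iterated barycentric subdivision of $\partial\Delta^p$ to the union of the earlier steps with labels dividing $m$.

Replace attaching maps one at a time by simplicial or cellular approximations inside the appropriate subcomplexes, as in the proof of \cite[Theorem 2C.5]{Ha}. This passes from labeled complexes to models and back, preserving the dimensions, the labels, and the homotopy type of every $X_{\le m}$. Hence $r\in\Cell(I)$ if and only if some model has $\beta_{p,m}(I^r)$ steps of each type $(p,m)$, and all its nonempty $X_{\le m}$ are $\sfk$-acyclic. Models can be listed, and these conditions are checked by linear algebra over the prime field.
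\end{proof}

\begin{bfchunk}{Tame resolutions.}
A labeled complex $X$ is a \textbf{tame resolution} of $J$ if it is a minimal cellular resolution of $J$ over every field and each nonempty $X_{\le m}$ is contractible.
\end{bfchunk}

\begin{lemma}\label{l:tame}
Let $J$ be a nonzero monomial ideal. Suppose the variables can be split into at most four sets so that, for each set, the parts of the minimal generators of $J$ in that set are totally ordered by divisibility. Then $J$ has a tame resolution.
\end{lemma}

\begin{proof}
List the least common multiples of nonempty sets of minimal generators, with divisors before their multiples. For each $m$ in the list we add cells with label $m$ so that $X_{\le m}$ becomes contractible. Let $X$ be the complex built before $m$ is treated. If $m'$ properly divides $m$, then $X_{\le m'}$ is empty or equals $X_{\le m''}$, where $m''$ is the least common multiple of the generators dividing $m'$. So it is empty or contractible.

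If $X_{\le m}$ is empty, then $m$ is a minimal generator and we add a vertex. Otherwise, let $X_i$ consist of the cells of $X_{\le m}$ whose labels differ from $m$ in the $i$th set of variables. The $X_i$ cover $X_{\le m}$. By hypothesis each is empty or equal to $X_{\le m_i}$ for a proper divisor $m_i$ of $m$, so all their intersections are empty or contractible. By the nerve theorem, $X_{\le m}$ has the homotopy type of a simplicial complex on at most four vertices, and hence of a point or a wedge of spheres. Attach one cell with label $m$ along each sphere. Every cell is attached to cells with strictly smaller labels, so the result is minimal over every field.
\end{proof}

The next lemma is a topological form of the iterated mapping cone; compare \cite{DM}. Fix a set of variables, called the $z$-variables. The part of a monomial in this set is its \textbf{$z$-part}.

\begin{lemma}[\textbf{Gluing}]\label{l:glue}
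Let $A$ be a nonzero monomial ideal and $X$ a labeled complex. Assume that:
\begin{enumerate}
\item no label of $X$ lies in $A$, and $X_{\le m}$ is empty or acyclic for each monomial $m\notin A$;
\item $A$ and all the ideals $A:m_e$ have tame resolutions, and the minimal generators of each $A:m_e$ involve no $z$-variable;
\item cells of $X$ of different dimensions have labels with different $z$-parts, and no label of $X$ has the same $z$-part as a least common multiple of minimal generators of $A$.
\end{enumerate}
Then $A+(m_v\mid v\text{ a vertex of }X)$ has a minimal cellular resolution over every field.
\end{lemma}

\begin{proof}
Write $X^p$ for the $p$-skeleton. We build labeled complexes $\Gamma_p\supseteq X^p$ such that
\begin{equation}\label{e:glue}
(\Gamma_p)_{\le m}=X^p_{\le m}\ \text{ if } m\notin A,\qquad (\Gamma_p)_{\le m}\text{ is contractible if } m\in A.
\end{equation}
Let $\Gamma_{-1}$ be a tame resolution of $A$. Suppose $\Gamma_{p-1}$ is built, and let $e$ be a $p$-cell of $X$. Let $T$ be a tame resolution of $A:m_e$. The cone $CT$ has an apex $o$ and a cell $Cf$ over each cell $f$ of $T$. We define
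\[
\psi_e\colon (S^{p-1}\times CT)\cup(D^p\times T)\longrightarrow\Gamma_{p-1}.
\]
On $S^{p-1}\times\{o\}$ it is the attaching map of $e$. We extend it cell by cell, sending the cells with second factor $f$ or $Cf$ into $(\Gamma_{p-1})_{\le m_em_f}$. This complex is contractible because $m_em_f\in A$. So the extension exists, and we can send each $j$-cell into the skeleton of dimension $\max(j,p-1)$.

Form $\Gamma_p$ by gluing $D^p\times CT$ to $\Gamma_{p-1}$ along $\psi_e$, for all $p$-cells $e$ at once. The new cells are $e=e\times o$, with label $m_e$, and the cells $e\times Cf$, with labels $m_em_f$. Suppose $m_e\mid m$, and put $T'=T_{\le m/m_e}$. If $m\notin A$, then $T'$ is empty and only $e$ is added to $(\Gamma_{p-1})_{\le m}$. If $m\in A$, then $T'$ is contractible. We then glue the contractible complex $D^p\times CT'$ along a copy of the join $S^{p-1}*T'$, which is also contractible. This proves \eqref{e:glue}.

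For $p=\dim X$ we obtain a resolution of the required ideal. The labels of $e$ and $e\times Cf$ have the same $z$-part by (2), and by (3) it differs from the $z$-part of every label in $\Gamma_{p-1}$. The remaining incidences of $e\times Cf$ are with $e$, and with the cells $e\times Cf'$. The first involves different labels since $m_f\ne1$, and the others are those of the minimal resolution $T$, up to sign. So the resolution is minimal.
\end{proof}

\section{Counting with Cell Complexes}\label{s:count}

In this section we construct monomial ideals $M_n$ whose minimal cellular resolutions are forced to solve a prescribed equation in a group. We use the normal form theorems for amalgamated products and HNN extensions as in \cite[Chapter IV]{LS}.

\begin{bfchunk}{Equations over groups.}
The presentation complex of the binary icosahedral group $B=\langle a,b\mid (ab)^2=a^3=b^5\rangle$ is acyclic, since its matrix of exponent sums has determinant $\pm1$. Let $Y$ be the wedge of two copies of this complex. Then $Y$ is acyclic and $F=\pi_1(Y)=B*B$. As a free product of finite groups, $F$ is residually finite. Fix an element $\tau\in F$ of infinite order.
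\end{bfchunk}

\begin{lemma}[\textbf{Gerstenhaber--Rothaus} \cite{GR}]\label{l:GR}
If $\omega\in F*\langle t\rangle$ has nonzero exponent sum in $t$, then $F$ embeds in $(F*\langle t\rangle)/\langle\!\langle\omega\rangle\!\rangle$.
\end{lemma}

\begin{proof}
We recall their argument. Given $1\ne f\in F$, choose $\rho\colon F\to U(d)$ with $\rho(f)\ne1$. The word $\omega$, with its coefficients evaluated by $\rho$, defines a map $U(d)\to U(d)$. Since $U(d)$ is connected, this map is homotopic to $t\mapsto t^a$, where $a$ is the exponent sum. It therefore has degree $a^d\neq0$ and takes the value $1$. So $\rho$ extends to the quotient, in which $f$ survives.
\end{proof}

\begin{lemma}\label{l:word}
Let $U$ be a recursively enumerable set of positive integers. There are a finite acyclic complex $P$, whose fundamental group $\Phi$ contains $F$, and an element $\gamma(t)\in\Phi*\langle t\rangle$ such that, for $n\geq 1$,
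\[
\gamma(\tau^n)=1\text{ in }\Phi\iff n\in U.
\]
\end{lemma}

\begin{proof}
The elements $\tau^ng\tau^{-n}$ of $F*\langle g\rangle$ freely generate a free group. Form the HNN extension of $F*\langle g\rangle$ in which a new letter $h$ centralizes the subgroup generated by those with $n\in U$. By Britton's lemma, $[\tau^ng\tau^{-n},h]=1$ if and only if $n\in U$. Set $\gamma(t)=[tgt^{-1},h]$.

The HNN extension is finitely generated and recursively presented, so it embeds in a finitely presented group \cite{Hi}. Every finitely presented group embeds in a finitely presented acyclic group $\Phi$ \cite{BDM,Bri}. A finite presentation complex of $\Phi$ has $H_1=0$ and free $H_2$. As $H_2(\Phi;\ZZ)=0$, Hopf's theorem shows that all classes in this $H_2$ are spherical. Attaching $3$-cells along a basis gives $P$.
\end{proof}

Until the end of Proposition~\ref{p:powers}, we fix any finite acyclic complex $P$ with $F\subseteq\Phi=\pi_1(P)$, and any $\gamma(t)\in\Phi*\langle t\rangle$. Since $Y$ is $2$-dimensional, the inclusion $F\subseteq\Phi$ is induced by a based map $Y\to P$.

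\begin{construction}[\textbf{The block $E$}]\label{c:block}
Let $V=Y\vee S^1$, with fundamental group $F*\langle t\rangle$. Attach to $P$ two mapping cylinders of $Y\to P$, and wedge a circle to the free end of each. This produces disjoint copies $V',V''$ of $V$, with loops $t',t''$. Wedge four more copies $Y_0,Y_1,Y_2,Y_3$ of $Y$ to $P$. The fundamental group is now
\[
\Phi*\langle t'\rangle*\langle t''\rangle*F_0*F_1*F_2*F_3,
\]
where $F_j=\pi_1(Y_j)$ contains a copy $\tau_j$ of $\tau$. Put
\[
\gamma_1=t',\qquad \gamma_2=\gamma(t''),\qquad \gamma_3=(t'')^{-1}t'\tau,
\]
and for $j=1,2,3$ attach a disk along $[[\gamma_j,\tau_0],\tau_j]$. Finally, attach a cone over $Y_1$ and a cone over $Y_2$. Their apexes are the \textbf{left switch} and the \textbf{right switch}, respectively. Call the result $E$.

We carry this out with simplicial complexes and simplicial mapping cylinders, and we subdivide barycentrically just before adding the two cones. Then $V'$ and $V''$ are induced subcomplexes of $E$ carrying the same triangulation of $V$. With or without its switches, $E$ has $H_1=\ZZ t'\oplus\ZZ t''$ and $H_2\cong\ZZ^3$, and no other reduced homology.
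\end{construction}

\begin{definition}[\textbf{The chain $K_n$ and its pieces}]
Take copies $E_s$ of $E$ for $s\in\ZZ$, and identify $V''\subseteq E_{s-1}$ with $V'\subseteq E_s$. Call this common subcomplex $V_s$, its loop $t_s$, and the resulting simplicial complex $K$. The \textbf{pieces} of $K$ are its nonempty closed simplices, the $V_s$, and the $E_s$. They are induced subcomplexes, and a nonempty intersection of pieces is a piece.

For $n\ge4$, obtain $K_n$ from $E_0\cup\dots\cup E_{n-1}$ by deleting two vertices: the left switch of $E_0$ and the right switch of $E_{n-1}$. The \textbf{pieces of $K_n$} are its nonempty closed simplices together with $V_0,\dots,V_n$ and $E_0,\dots,E_{n-1}$. For such a piece $W$, write $\ol W=W\cap K_n$.
\end{definition}

\begin{bfchunk}{Labeling $K_n$ with monomials.}
The shift $s\mapsto s+3$ has finitely many orbits on the pieces of $K$. Take a variable $z_O$ for each orbit $O$; these are the $z$-variables, and $\bz$ is their product. For a piece $W$, set
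\[
\zeta(W)=\prod\{z_O\mid \text{no member of $O$ contains }W\}.
\]
Take two more variables $x,y$. We call the degree of a monomial in $x$ and $y$ its \textbf{$xy$-degree}. Label the pieces of $K_n$ by
\[
\ell(W)=\begin{cases}
x^sy^{n-s}\,\zeta(W)&\text{if }W\subseteq V_s,\\
x^{s+1}y^{n-s}\,\zeta(W)&\text{if $W\subseteq E_s$ lies in neither $V_s$ nor $V_{s+1}$},
\end{cases}
\]
and define
\[
M_n=(x,y)^{n+2}+\big(\ell(v)\mid v\text{ a vertex of }K_n\big).
\]
For $n\ge4$, the vertex set of $K_{n+3}$ is the union of that of $K_n$ and its shift by $3$. Also $(x^3,y^3)(x,y)^{n+2}=(x,y)^{n+5}$. Therefore
\begin{equation}\label{e:shift}
(x^3,y^3)M_n=M_{n+3}.
\end{equation}
\end{bfchunk}

\begin{lemma}\label{l:labels}
Let $W,W'$ be pieces of $K_n$.
\begin{enumerate}
\item $\ell(W')\mid\ell(W)$ if and only if $W'\subseteq W$.
\item Let $m$ have $xy$-degree at most $n+1$. If some piece of $K_n$ has label dividing $m$, then one such piece contains all the others.
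\item $\zeta(W)\ne1$, and $\zeta(W)=\zeta(W')$ only if $W$ and $W'$ lie in the same orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
A piece inside $E_j$ can meet $E_s$ only if $|j-s|\le1$. So at most one member of each orbit meets $E_s$.

(1) The ``if'' part is clear. Suppose $\ell(W')\mid\ell(W)$ and $W\subseteq E_s$. The exponents of $x$ and $y$ give $W'\subseteq E_s$. The variable of the orbit of $W$ does not divide $\zeta(W')$, so $W'$ lies in a member of this orbit, which must be $W$.

(2) The exponents of $x$ and $y$ in $m$ admit exactly the pieces of $K_n$ in a single $V_s$ or a single $E_s$. Each $z_O\nmid m$ further confines them to the unique member of $O$ that meets it. The intersection of all these is a piece of $K$. This is the required piece, after deleting the missing switch if it is a simplex containing one.

(3) If $W\subseteq E_s$, then no member of the orbit of $V_{s+2}$ contains $W$. If $\zeta(W)=\zeta(W')$, then each of these finite complexes lies in a shift of the other.
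\end{proof}

\begin{proposition}[\textbf{Filling the chain}]\label{p:fill}
Suppose $\gamma(\tau^n)=1$. Label the simplices of $K_n$ by $\ell$. One can attach to $K_n$ a $2$-cell with label $\ell(V_s)$ for each $0\le s\le n$, and three $3$-cells with label $\ell(E_s)$ for each $0\le s<n$, to obtain a labeled complex $X$ such that $X_{\le m}$ is empty or acyclic whenever $m$ has $xy$-degree at most $n+1$.
\end{proposition}

\begin{proof}
Attach a $2$-cell to $V_s$ along $t_s\tau^{-s}$. This makes $V_s$ acyclic. Consider $\ol{E_s}$ with its two new $2$-cells, but without the three disks of Construction~\ref{c:block}. This space is acyclic, and in its fundamental group $t'=\tau^s$ and $t''=\tau^{s+1}$. Thus $\gamma_3=1$. If $s=0$ then $\gamma_1=1$, and otherwise the left switch gives $\tau_1=1$. If $s=n-1$ then $\gamma_2=\gamma(\tau^n)=1$, and otherwise the right switch gives $\tau_2=1$.

So the three disks are attached by null-homotopic maps, and up to homotopy they add three wedge summands $S^2$. Attach a $3$-cell along each. Now $X_{\le\ell(W)}$ is acyclic for every piece $W$ of $K_n$, and Lemma~\ref{l:labels} finishes the proof.
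\end{proof}

The converse holds in a strong form: no other choice of cells can do better.

\begin{proposition}[\textbf{The obstruction}]\label{p:obstruction}
If $M_n$ has a minimal cellular resolution over some field $\sfk$, then $\gamma(\tau^n)=1$.
\end{proposition}

\begin{proof}
Let $X$ be the subcomplex of such a resolution formed by the cells whose labels divide some $\ell(E_s)$.

\emph{Step 1: the cells of $X$.}
Enlarge the simplicial chain complex of $\ol{E_s}$ over $\sfk$ as follows. Add two generators of degree $2$, with labels $\ell(V_s)$ and $\ell(V_{s+1})$, whose boundaries are the loops $t_s$ and $t_{s+1}$. Add three generators of degree $3$, with label $\ell(E_s)$, whose boundaries form a basis of $H_2(\ol{E_s};\sfk)$. For each piece $W\subseteq E_s$ of $K_n$, the generators with labels dividing $\ell(W)$ span a complex with the homology of a point. By Lemma~\ref{l:labels}, the homogenization is a minimal free resolution of $(M_n)_{\le\ell(E_s)}$.

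Comparing Betti numbers by \ref{ss:cellular}, we find all the cells of $X$. There is one cell $e_\sigma$ of dimension $\dim\sigma$ and label $\ell(\sigma)$ for each simplex $\sigma$ of $K_n$, one $2$-cell for each $V_s$, and three $3$-cells for each $E_s$.

\emph{Step 2: comparison with $K_n$.}
For a subcomplex $L$ of $K_n$, the cells $e_\sigma$ with $\sigma\subseteq L$ form a subcomplex $X(L)$. Since simplices are contractible, induction on dimension gives a cellular map $f\colon X(K_n)\to K_n$ with $f(X(\sigma))\subseteq\sigma$ for all $\sigma$. Each $X(\sigma)=X_{\le\ell(\sigma)}$ is $\sfk$-acyclic. By Mayer--Vietoris and induction on the number of simplices, $f\colon X(L)\to L$ is a $\sfk$-homology isomorphism for every $L$.

For $W=V_s$ or $E_s$, let $\widehat W$ be obtained by gluing $X_{\le\ell(W)}$ to $\ol W$ along $f\colon X(\ol W)\to\ol W$. By excision and the five lemma, $\widehat W$ has the $\sfk$-homology of $X_{\le\ell(W)}$, so it is $\sfk$-acyclic. The space $\widehat V_s$ is $V_s$ with one $2$-cell attached, and $\widehat E_s$ is $\ol{E_s}\cup\widehat V_s\cup\widehat V_{s+1}$ with three $3$-cells attached.

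\emph{Step 3: the groups.}
Let $G_s=\pi_1(\widehat V_s)=(F*\langle t_s\rangle)/\langle\!\langle\omega_s\rangle\!\rangle$. As $H_1(\widehat V_s;\sfk)=0$, the exponent sum of $t_s$ in $\omega_s$ is nonzero. By Lemma~\ref{l:GR}, $F$ embeds in $G_s$. Hence $G_s$, $\Phi$ and $G_{s+1}$ embed in
\[
\Pi_s=G_s*_F\Phi*_FG_{s+1}.
\]
Call $j\in\{1,2,3\}$ \emph{active} at $s$ if $\ol{E_s}$ has no cone over $Y_j$. Thus $3$ is always active, $1$ is active at $s=0$, and $2$ is active at $s=n-1$. The group $\pi=\pi_1(\widehat E_s)$ is obtained from $\Pi_s*F_0$ by adjoining, for each active $j$, the group $F_j$ and the relation $[\delta_j,\tau_j]=1$, where $\delta_j=[\gamma_j,\tau_0]$.

We claim that $\gamma_j=1$ in $\Pi_s$ for every active $j$. An active $j$ with $\gamma_j=1$ contributes only a free factor $F_j$. If $\gamma_j\ne1$, then $\delta_j$ has infinite order in the free product $\Pi_s*F_0$. Adjoining $F_j$ then means forming the amalgam
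\[
(\,\cdots)*_{\langle\delta_j\rangle}\big(\langle\delta_j\rangle\times\langle\tau_j\rangle\big)*_{\langle\tau_j\rangle}F_j.
\]
So if the claim fails, $\pi$ is the fundamental group of a tree of groups with a vertex group $\ZZ^2$ and with all edge groups trivial or infinite cyclic. The edge groups have $H_2=0$, so by Mayer--Vietoris $H_2(\ZZ^2;\sfk)=\sfk$ embeds in $H_2(\pi;\sfk)$. But a $K(\pi,1)$ is obtained from $\widehat E_s$ by attaching cells of dimension at least $3$. Thus $H_2(\pi;\sfk)$ is a quotient of $H_2(\widehat E_s;\sfk)=0$. This contradiction proves the claim.

\emph{Step 4: counting.}
The claim for $j=1$ gives $t_0=1$ in $\Pi_0$, and hence in $G_0$. If $t_s=\tau^s$ in $G_s$, the claim for $j=3$ gives $t_{s+1}=\tau^{s+1}$ in $\Pi_s$, and hence in $G_{s+1}$. So $t_n=\tau^n$ in $G_n$. The claim for $j=2$ now gives $\gamma(\tau^n)=1$ in $\Pi_{n-1}$, and hence in $\Phi$.
\end{proof}

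\section{The powers of an ideal resolved by a path}\label{s:powers}

By \eqref{e:shift}, we have $M_{3r-2}=(x^3,y^3)^{r-2}M_4$. We now make these ideals appear inside the powers of one ideal $I$. The generators of $M_4$ will be kept apart in $I$, which is why a path resolves $I$, and they will be brought together in $I^2$.

\begin{construction}[\textbf{The ideal $I$}]\label{c:ideal}
Let $\nu_1,\dots,\nu_q$ be the minimal generators of $M_4$. Each has $xy$-degree at most $6$ and square-free $z$-part. Take a new variable $w$, and set
\[
c=2^{q+2},\qquad \theta=(xy)^6\bz^2,\qquad \langle\alpha,\beta\rangle=\theta^{\alpha}w^{43c-\beta}.
\]
Let $I$ be generated by the following monomials, where $1\le j\le q$:
\begin{align*}
b_1&=x^3\langle0,0\rangle,& h_j&=\langle8c-2^j,\,8c-2^j\rangle,& u_1&=\langle22c,30c\rangle,\\
b_2&=y^3\langle0,0\rangle,& g_j&=\nu_j\langle12c+2^j,\,12c+2^j\rangle,& u_2&=\langle33c,43c\rangle.
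\end{align*}
We call $\alpha$ the \textbf{level} and $\beta$ the \textbf{weight} of a generator, and extend both additively to formal products of generators. Note that $2^j\le c/4$.
\end{construction}

\begin{lemma}\label{l:path}
The ideal $I$ has a minimal free resolution supported on a path.
\end{lemma}

\begin{proof}
Place the generators along a path in the order
\[
b_2,\ b_1,\ h_q,\dots,h_1,\ g_1,\dots,g_q,\ u_1,\ u_2,
\]
and label each edge by the least common multiple of its ends. From $b_1$ onward, levels and weights strictly increase. Since $x^3$ and the $\nu_j$ divide $\theta$, the exponents of $x$ and $y$ do not decrease from there on. Those of the $z$-variables strictly increase, and that of $w$ strictly decreases. The generator $b_2$ differs from $b_1$ only in having $y^3$ in place of $x^3$. So the generators dividing any monomial are consecutive, and no generator divides another. Now apply \ref{ss:cellular}.
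\end{proof}

Fix $r\ge2$, and put
\[
n=3r-2,\qquad \lambda=\theta^{20c}w^{43cr-20c}.
\]
Call a product of $r$ generators \textbf{reduced} if it has no factor $g_j$, or if it has the form $g_j\mathbf b$ or $g_jh_k\mathbf b$, where $\mathbf b$ is a product of copies of $b_1$ and $b_2$. A reduced product is \textbf{low} if its level is less than $20c$, and \textbf{high} if its level is greater than $20c$.

\begin{lemma}[\textbf{The generators of $I^r$}]\label{l:products}
The reduced products generate $I^r$. Moreover:
\begin{enumerate}
\item those of level $20c$ generate $\lambda M_n$;
\item a low product has a larger exponent of $w$ than $\lambda$, and its $z$-part divides $\lambda$;
\item a high product is divisible by $\bz^{40c+2}$, and its $xy$-degree exceeds that of $\lambda$ by at least $n+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each row of the following table, the second product has the same number of factors as the first, a smaller level, and a larger weight. Since $x^6\mid\theta$, it divides the first.
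\[
\begin{array}{ccc|ccc}
\text{product}&\text{level}&\text{weight}&\text{divisor}&\text{level}&\text{weight}\\ \hline
g_jg_k&>24c&<25c&u_1b_1&22c&30c\\
g_jh_kh_l&>27c&<29c&u_1b_1^2&22c&30c\\
g_ju_1&>34c&<43c&u_2b_1&33c&43c\\
g_ju_2&>45c&<56c&u_1^2&44c&60c
\end{array}
\]
A product that is not reduced contains one of the four products on the left. Replacing it by its divisor lowers the number of factors $g_j$. So the reduced products generate $I^r$.

(1) A product without a factor $g_j$ has level less than $16c$ or at least $22c$, and $g_j\mathbf b$ has level less than $13c$. So the reduced products of level $20c$ are the $g_jh_j\mathbf b$. They generate $\lambda(x^3,y^3)^{r-2}M_4=\lambda M_n$.

(2) A low product has no factor $u_i$, so its weight equals its level $\alpha<20c$. Its $z$-part divides $\bz^{2\alpha+1}$.

(3) The first assertion is clear. Suppose the product has level $\alpha>20c$ and has $k$ factors other than $b_1,b_2$. Its $xy$-degree is at least $12\alpha+3(r-k)$, while $\lambda$ has $xy$-degree $240c$ and $n+3=3r+1$. So it suffices to show that $12(\alpha-20c)\ge3k+1$. This is clear for $k\le3$. For $k\ge4$ we have $\alpha\ge7ck$, so $\alpha-20c\ge k$.
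\end{proof}

\begin{proposition}\label{p:powers}
Over any field, and for any $r\ge2$, the ideal $I^r$ has a minimal cellular resolution if and only if $\gamma(\tau^{3r-2})=1$.
\end{proposition}

\begin{proof}
The monomial $m=\lambda(xy)^{n+2}\bz$ is divisible by all the minimal generators of $\lambda M_n$. By Lemma~\ref{l:products} it is divisible by no low or high product. Hence $(I^r)_{\le m}=\lambda M_n$. If $I^r$ has a minimal cellular resolution, then so does $M_n$, and Proposition~\ref{p:obstruction} gives $\gamma(\tau^n)=1$.

Conversely, suppose $\gamma(\tau^n)=1$. Let $X$ be the complex of Proposition~\ref{p:fill}, with all labels multiplied by $\lambda$. Let $A$ be generated by the low products, the high products, and the generators of $\lambda(x,y)^{n+2}$; we assign level $20c$ to the latter. Then $I^r$ is generated by $A$ and the vertex labels of $X$. We check the three hypotheses of Lemma~\ref{l:glue}.

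(1) A label $\lambda\ell(W)$ is divisible by no low product, because of the exponent of $w$. It is divisible by no other generator of $A$, because $\ell(W)$ has $xy$-degree at most $n+1$. If $m\notin A$ and $X_{\le m}\ne\varnothing$, then $\lambda\mid m$ and $m/\lambda$ has $xy$-degree at most $n+1$. So $X_{\le m}$ is acyclic.

(2) A generator of $A$ of level $\alpha$ has $z$-part $\bz^{2\alpha}\eta$ with $\eta$ square-free. We have $\eta=1$ unless the generator is $g_j\mathbf b$, or $g_jh_k\mathbf b$ with $k\ne j$. In those cases $\eta$ is the $z$-part of $\nu_j$, and the level, $12c+2^j$ or $20c+2^j-2^k$, determines $j$. So at each level at most one $\eta\ne1$ occurs, and the $z$-parts of the generators of $A$ form a chain under divisibility. Lemma~\ref{l:tame}, applied to $\{x\}$, $\{y\}$, $\{w\}$ and the $z$-variables, gives a tame resolution of $A$.

Let $m_e=\lambda\ell(W)$. The ideal $A:m_e$ is generated by the monomials $a/\gcd(a,m_e)$, where $a$ runs over the generators of $A$, and it contains $(x,y)^2$. If $a$ is high, this monomial lies in $(x,y)^2$ by Lemma~\ref{l:products}(3). Otherwise the $z$-part of $a$ divides $\lambda$. So $A:m_e$ is generated by monomials in $x,y,w$, and it has a tame resolution by Lemma~\ref{l:tame}.

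(3) The $z$-part of $\lambda\ell(W)$ is $\bz^{40c}\zeta(W)$. By Lemma~\ref{l:labels}(3) it determines the orbit of $W$, and hence the dimension of the cell. Since the $z$-parts of the generators of $A$ form a chain, a least common multiple of them has the $z$-part $\bz^{2\alpha}\eta$ of one of them. If this were $\bz^{40c}\zeta(W)$, then $\alpha=20c$ and $\zeta(W)=\eta=1$, contrary to Lemma~\ref{l:labels}(3).
\end{proof}

\begin{bfchunk}{Main results.}
It remains to choose the group $\Phi$ and the word $\gamma$.
\end{bfchunk}

\begin{theorem}\label{t:main}
For a set $S$ of positive integers containing $1$, the following are equivalent:
\begin{enumerate}
\item $S$ is recursively enumerable;
\item $S=\Cell(I)$ for some monomial ideal $I$ over some field;
\item there is a monomial ideal $I$ of projective dimension one, minimally resolved by a path, such that over every field
\[
I^r\text{ has a minimal cellular resolution}\iff r\in S.
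\]
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Proposition~\ref{p:re}. Assume (1). Apply Lemma~\ref{l:word} to $U=\{3r-2\mid r\in S\}$, and let $I$ be the ideal of Construction~\ref{c:ideal}. Then (3) follows from Lemma~\ref{l:path} and Proposition~\ref{p:powers}.
\end{proof}

\begin{example}
The simplest cases need no embedding theorem. Take $P=Y$, so that $\Phi=F$. For $\gamma(t)=t$ we get $\Cell(I)=\{1\}$: a path minimally resolves $I$, but no CW complex minimally resolves any higher power. For $\gamma(t)=t\tau^{-298}$ we get $\Cell(I)=\{1,100\}$.

The polarization of either ideal is square-free, has the same lcm lattice, and is resolved by the same path. By the main theorem of \cite{C1}, all of its powers have minimal polyhedral resolutions. So the square-free hypothesis in that theorem cannot be removed.
\end{example}

\begin{corollary}[\textbf{No asymptotic behavior}]
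There is a monomial ideal $I$ of projective dimension one such that, for $r\ge2$, the power $I^r$ has a minimal cellular resolution if and only if $r$ is prime. There is also one for which no algorithm decides, given $r$, whether $I^r$ has a minimal cellular resolution.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:main} to the set of primes and to the halting set, each with $1$ adjoined.
\end{proof}

\begin{corollary}[\textbf{Resolving all powers at once}]\label{c:complete}
Fix a field. The problem of deciding whether all powers of a given monomial ideal have minimal cellular resolutions is $\Pi^0_2$-complete. The same problem for all sufficiently large powers is $\Sigma^0_3$-complete. Both statements remain true for ideals minimally resolved by a path.
\end{corollary}

\begin{proof}
The problems lie in these classes by Proposition~\ref{p:re}. Apply Lemma~\ref{l:word} once, to
\[
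U=\{2^i(6r-3)\mid r\ge2,\ \text{the $i$th Turing machine halts on input }r-2\},
\]
to obtain $P$ and $\gamma$. Let $I_i$ be the ideal constructed from $P$ and the word $\gamma(t^{2^{i+1}}\tau^{2^i})$. Only the attaching loop of one disk depends on $i$, so $I_i$ can be computed from $i$. At $t=\tau^{3r-2}$ this word equals $\gamma(\tau^{2^i(6r-3)})$. By Proposition~\ref{p:powers}, an integer $r\ge2$ lies in $\Cell(I_i)$ if and only if the $i$th machine halts on $r-2$. Halting on all inputs is $\Pi^0_2$-complete, and halting on all but finitely many inputs is $\Sigma^0_3$-complete \cite[Chapter IV]{So}.
\end{proof}

\begin{remark}
For $r\notin S$, Theorem~\ref{t:main} excludes every CW complex, and hence all minimal simplicial, polyhedral, regular and Morse resolutions of $I^r$. For $r\in S$ with $r\geq 2$, we do not claim that the complexes constructed are regular. We also leave open which sets $\Cell(I)$ occur for square-free ideals of projective dimension at least two.
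\end{remark}

\end{document}
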